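\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notationassumptions}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calS}{{\mathcal S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{On uniform definitions of polynomials over all function fields of positive characteristic}
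\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study definitions of polynomial rings which are independent of the function field and of its characteristic. We prove the following.

1. A single formula $\forall\exists\ldots\exists P$, with one universally quantified variable and no parameter other than $t$, defines $\G_p[t]$ in every function field of every characteristic $p>0$. Here the constant field is arbitrary and $\G_p$ is the algebraic closure of $\F_p$ in it.

2. Formulas of the same shape define the polynomial ring over the whole constant field, and its integral closure, in every function field with a perfect constant field of positive characteristic.

3. In both assertions the universal quantifier is necessary. In the first it can be traded for one more parameter, giving a uniform existential definition.

The proofs rest on a general theorem: every computable disjunction of existential formulas is equivalent, in all function fields of positive characteristic at once, to one formula of the above shape.
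\end{abstract}

\maketitle

\section{Introduction}

This paper starts from a theorem of R. Rumely \cite{Rum}: one first-order formula, with $t$ as its only parameter, defines the ring of polynomials in $t$ in every global function field. That formula has many universal quantifiers. Because of the connection with Hilbert's Tenth Problem, one would like such definitions to have as few as possible. For $\Z$ in $\Q$ this was pursued by B. Poonen \cite{Poo} and J. Koenigsmann \cite{Koe16}, and for function fields by A. Shlapentokh \cite{Shl}.

Let $M$ be a function field in one variable with constant field $H$ of characteristic $p>0$, and let $\G_p$ be the algebraic closure of $\F_p$ in $H$. Assuming that $\G_p$ is not algebraically closed, Shlapentokh gave three definitions of $\G_p[t]$. The first allows any $H$, with no count of quantifiers or parameters. The second, for $H=\G_p$, has one universal quantifier but depends on $M$. The third has two universal quantifiers and four parameters. It is uniform over the fields for which $H=\G_p$ contains a primitive $q$-th root of unity and has an extension of degree $q$, where $q\ne p$ is a fixed prime.

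Thus four things can be asked of a definition: few universal quantifiers, few parameters, uniformity, and no restriction on the constant field. Our main result achieves all four with one formula. In the statements below, a function field always has positive characteristic.

\begin{theorem*}
There is a finite system $P(x,t,u,\bar y)$ of polynomial equations over $\Z$ such that, for every function field $M$ and every $t\in M$,
\[
\G_p[t]=\{x\in M\mid \forall u\,\exists\bar y\ P(x,t,u,\bar y)\}.
\]
Moreover, each $M$ has an element $u_0$ such that $\exists\bar y\,P(x,t,u_0,\bar y)$ already defines $\G_p[t]$. If $M=H(t)$, one can take $u_0=t$. (See Theorem \ref{thm:Gp}.)
\end{theorem*}

The second theorem allows transcendental coefficients. It also covers all rings of $\calS$-integers, for $\calS$ a finite non-empty set of primes, since these are the integral closures of polynomial rings.

\begin{theorem*}
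There are two formulas of the form $\forall u\,\exists\bar y\,P(x,t,u,\bar y)$, with $P$ a finite system of equations over $\Z$, which define $H[t]$ and the integral closure of $H[t]$, respectively, for every function field $M$ with perfect constant field $H$ and every non-constant $t\in M$. (See Theorem \ref{thm:perfect}.)
\end{theorem*}

In neither theorem can the formulas be replaced by existential or by universal formulas in $x$ and $t$, and the second theorem is false without the word ``perfect'' (Proposition \ref{prop:sharp}). Both theorems follow from a general principle.

\begin{theorem*}
For every computable sequence $\psi_1(\bar x),\psi_2(\bar x),\ldots$ of existential formulas in the language of rings, there is an existential formula $\varphi(\bar x,u)$ such that
\[
\bigvee_j\psi_j(\bar x)\iff\forall u\,\varphi(\bar x,u)
\]
in every function field. In each field it suffices to test one value of $u$. (See Theorem \ref{thm:union}.)
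\end{theorem*}

\section{A Comparison with Earlier Work and an Outline of the Proof}

\subsection{What was known}
After \cite{Shl}, universal definitions of rings of $\calS$-integers in global function fields were given by K. Eisentr\"ager and T. Morrison \cite{EM} and by N. Daans \cite{Daa21}. Universal-existential and universal definitions over further constant fields, including local and global ones, are due to K. Becher, Daans and P. Dittmann \cite{BDD} and to Daans and Dittmann \cite{DD}.

The closest results are two recent existential definitions. H. Pasten and X. Vidaux \cite{PV} proved that, for $q\equiv3\bmod4$, the ring $\F_q[t]$ is Diophantine in every finite separable extension of $\F_q(t)$ with constant field $\F_q$. A. Fehm \cite{Feh}, relying on a companion paper, gave for each $p$ an existential formula in $x$ and $z$ defining $H[z]$ in $H(t)$, for all $z\in H(t)$ and all $H$ algebraic over $\F_p$. Both papers use a theorem of J. Demeyer \cite{Dem} to conclude that computably enumerable sets are Diophantine over the global fields they treat.

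Our formulas do not depend on the characteristic, the genus or the constant field, and the fields need not be countable. This has consequences even for a single field. For example, $H[t]$ is Diophantine in $H(t)$ for every algebraically closed $H$ of positive characteristic (Corollary \ref{cor:H}). J. Koll\'ar \cite{Kol} proved the opposite for uncountable algebraically closed fields of characteristic zero.

\subsection{The tools}
We use no norm equations, elliptic curves or theorems of Davis--Putnam--Robinson--Matiyasevich type. The universal quantifier supplies an element $u$ whose height is large compared with the genus. Our equations have their intended solutions for every $u$, and for such a $u$ they force the intended conclusion.

\subsubsection{$p$-th power equations}
These go back to T. Pheidas \cite{Phe} and were extended to all function fields in \cite{ES}. In Section \ref{sec:frob} we adapt the approach through B\"uchi's problem of Pasten, Pheidas and Vidaux \cite{PPV} (see also \cite{Pas,Daa25}), using $u$ to remove the dependence on the genus.

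\subsubsection{Constant terms}
Let $r$ be a large power of $p$. If the exponents of a Laurent polynomial in $u$ have small digits in base $r$, two additive equations extract its constant term, however long the polynomial is. They read the exponents one digit at a time, as the Cartier operators do in Christol's theorem \cite{Chr}.

\subsubsection{Shortening a system}
We pack the unknowns of a system in blocks and merge all the resulting conditions into one by a height argument. Merging of this kind was used for tuples of $p$-th powers by Daans, Dittmann and Fehm \cite{DDF}. The merged condition is long, but it can be evaluated as a constant term. This roughly halves the size of the system, and iteration gives a system of bounded size.

\subsubsection{Listing the coefficients}
A computable sequence of systems has now become a computable sequence of coefficient vectors of fixed length. We produce these vectors as constant terms as well, by writing the runs of a machine into the digits of exponents, in the spirit of \cite{JM}.

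\section{Some Estimates for Heights}

\begin{notationassumptions}
We keep the following conventions in the rest of the paper.
\begin{itemize}
\item A \emph{function field} $M$ is a finitely generated extension of transcendence degree one of a field $H$ of characteristic $p>0$, with $H$ algebraically closed in $M$. We do not assume that $M/H$ is separable.
\item For a power $q$ of $p$, let $M^{(q)}$ be the subfield of $q$-th powers.
\item Let $\tilde H$ be the algebraic closure of $H$, let $\tilde M=M\tilde H$, and let $g$ be the genus of $\tilde M/\tilde H$. Primes and differentials are those of $\tilde M$ unless we say otherwise.
\item The \emph{height} $h(x)$ is the degree of the pole divisor $(x)_\infty$, with $h(0)=0$. For a polynomial $P$ over $\tilde H$ we have $h(P(x_1,\ldots,x_m))\le\sum_i(\deg_{x_i}P)h(x_i)$.
\item We call $x$ \emph{separating} if $dx\ne0$. Then $1,x,\ldots,x^{q-1}$ is a basis of $\tilde M$ over $\tilde M^{(q)}$.
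\item Let $\delta(x)$ be the degree of the pole divisor of $dx$, with $\delta(x)=0$ if $dx=0$. Thus $\delta(x)\le2h(x)$ and $\delta(x-y)\le\delta(x)+\delta(y)$.
\item Formulas are in the language of rings and have no parameters, while ``Diophantine'' and ``definable'' allow parameters. An existential formula can be effectively rewritten, for all fields at once, as the solvability of a system of equations of degree at most two over $\Z$.
\end{itemize}
\end{notationassumptions}

\begin{lemma}\label{le:root}
If $\sum_{i=0}^na_ix^i=0$ with $a_n\ne0$, then $h(x)\le\sum_ih(a_i)$.
\end{lemma}

\begin{proof}
At each prime $\pp$ the order of the pole of $x$ is at most $\ord_\pp a_n-\min_i\ord_\pp a_i$. Sum over all $\pp$.
\end{proof}

The next lemma lets us treat imperfect constant fields along with perfect ones.

\begin{lemma}\label{le:functional}
There is a constant $c_M\ge0$ with the following property. For every power $r>1$ of $p$, the $M^{(r)}$-linear maps $\lambda:M\to M^{(r)}$ satisfying
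\begin{equation}\label{eq:functional}
h(\lambda(x))\le r(h(x)+c_M)\quad\text{for all }x\in M
\end{equation}
have common kernel $0$. If $M=H(t)$, we can take $c_M=0$.
\end{lemma}

\begin{proof}
Fix a non-constant $\tau\in M$ and put $F=H(\tau)$. The integral closures $B$ of $H[\tau]$ and $B'$ of $H[1/\tau]$ in $M$ are finite modules over these rings. Let $\omega_1,\ldots,\omega_n$ be a basis of $B$ over $H[\tau]$. Choose $k\ge0$ such that all $\tau^{-k}\omega_l$ lie in $B'$ and $B'\subseteq\sum_l\tau^{pk}H[1/\tau]\omega_l$.

If $(e_\alpha)$ is a basis of $H$ over $H^{(p)}$, the elements $e_\alpha\tau^i\omega_l$ with $0\le i<p$ form a basis of $M$ over $F^{(p)}$. Each coordinate map $\xi:M\to F^{(p)}$ for this basis sends $B$ into $H[\tau]$ and $B'$ into $\tau^{pk}H[1/\tau]$.

Fix a non-zero $F^{(p)}$-linear map $\mu:M^{(p)}\to F^{(p)}$. Let $(\beta_l)$ be the basis of $M^{(p)}$ dual to $(\omega_l^p)$ for the non-degenerate pairing $\mu(ab)$. Define $\sigma_\xi:M\to M$ by
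\[
\sigma_\xi(x)^p=\sum_l\xi(\omega_l^px)\beta_l .
\]
The right side is the unique $y\in M^{(p)}$ with $\mu(ay)=\xi(ax)$ for all $a\in M^{(p)}$. Hence the maps $\sigma_\xi$ are additive, satisfy $\sigma_\xi(a^px)=a\sigma_\xi(x)$, and have common kernel $0$.

For $x\in B$ we have $\sigma_\xi(x)^p\in\sum_lH[\tau]\beta_l$, and for $x\in B'$ we have $\sigma_\xi(x)^p\in\sum_l\tau^{2pk}H[1/\tau]\beta_l$. Let $\pp$ be a prime of $M$, with $\ord_\pp$ normalized on $M$. An element integral at $\pp$ has the form $x/a^p$, with $a$ a unit at $\pp$ and with $x\in B$ (or $x\in B'$, if $\pp$ is a pole of $\tau$). So there is an effective divisor $D=\sum d_\pp\pp$ of $M$, independent of $\xi$, such that $\ord_\pp x\ge0$ implies $\ord_\pp\sigma_\xi(x)\ge-d_\pp$. For an integer $m\ge2d_\pp$ it follows that
\[
\ord_\pp x\ge-m\ \Longrightarrow\ \ord_\pp\sigma_\xi(x)\ge-\lceil m/p\rceil-d_\pp\ge-m .
\]
Therefore every composition $\sigma$ of maps $\sigma_\xi$ satisfies $(\sigma(x))_\infty\le(x)_\infty+2D$.

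For $r=p^j$, take the maps $\lambda(x)=\sigma(x)^r$, where $\sigma$ runs over the $j$-fold compositions. Their common kernel is $0$, and they satisfy \eqref{eq:functional} with $c_M$ the degree of the pullback of $2D$ to $\tilde M$. If $M=F$, we can take $\omega_1=\beta_1=1$, $k=0$ and $D=0$.
\end{proof}

\begin{definition}
An element $u\in M$ is \emph{admissible} if $2\delta(u)\ge h(u)>8g+c_M$.
\end{definition}

An admissible element is separating. The field $M$ contains a separating element $\tau$, since otherwise $\tilde M=M\tilde H\subseteq\tilde M^{(p)}$. Then $\tau^N$ is admissible for all large $N$ prime to $p$, because $\delta(\tau^N)\ge(N-1)h(\tau)-\deg(d\tau)_0$. In $H(t)$ the element $t$ is admissible.

\begin{lemma}\label{le:digits}
For each $n$ there is a constant $C_n$, depending only on $n$, with the following property. If $u$ is admissible, $r>n$ is a power of $p$, and $x=\sum_{i=0}^nu^iv_i^r$, then
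\[
r\,h(v_i)\le C_n\bigl(h(x)+h(u)\bigr)\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
The Hasse derivatives $D_u^{(j)}$ with respect to $u$ are $\tilde M^{(r)}$-linear for $j<r$. By Taylor's formula,
\[
\sum_{i=0}^nv_i^rX^i=\sum_{j=0}^n(D_u^{(j)}x)(X-u)^j .
\]
So it suffices to bound $h(D_u^{(j)}x)$ for $j\le n$. Let $\pi$ be a local parameter at a prime. By the chain rule, $D_u^{(j)}x$ is a polynomial over $\Z$, depending only on $j$, in $d\pi/du$ and the elements $D_\pi^{(l)}x$ and $D_\pi^{(l)}u$ with $l\le j$. The order of the pole of $D_\pi^{(l)}y$ is at most $l+1$ times that of $y$. Thus the pole divisor of $D_u^{(j)}x$ is bounded by a fixed multiple of $(x)_\infty+(u)_\infty+(du)_0$. Finally, $\deg(du)_0=2g-2+\delta(u)\le3h(u)$.
\end{proof}

\section{Defining $p$-th Powers Uniformly in $p$ and $M$}\label{sec:frob}

If $p\ge11$, put $\rho=p$ and $\calC=\{0,\ldots,9\}\subset\F_p$. If $p\le7$, put $\rho=p^6$ and $\calC=\F_\rho$. Let $\ell=2$ for odd $p$ and $\ell=3$ for $p=2$. In all cases $\ell\mid\rho-1$ and $|\calC|-8\ge1+\rho/p$.

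Let $f=\prod_{c\in\calC}(X-c)\in\F_p[X]$. Let $\Orb(x,y)$ say that
\[
y-X=(x-X)\eta^\ell\quad\text{for some }\eta\in M[X]/(f).
\]
The five cases $p=2,3,5,7$ and $p\ge11$ are distinguished by quantifier-free sentences. Writing $\eta$ in coordinates, we see that $\Orb$ is given by one existential formula for all $p$.

\begin{lemma}\label{le:orbit}
If $y=x^{\rho^s}$ with $s\ge0$, then $\Orb(x,y)$ holds. The converse is true if $x$ is separating and $h(x)\ge g$.
\end{lemma}

\begin{proof}
For the first assertion take $\eta=(x-X)^{(\rho^s-1)/\ell}$, noting that $X^\rho\equiv X\bmod f$.

For the converse we need a count. Let $z$ be separating with $h(z)\ge g$. By the Riemann--Hurwitz formula, the ramification indices of $z$ which exceed $1$ have sum at most $2(2g-2+2h(z))<8h(z)$. So, as $c$ runs over any set of $|\calC|$ constants, the functions $z-c$ have altogether more than $(|\calC|-8)h(z)$ simple zeros.

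Assume $\Orb(x,y)$. Then $(y-c)/(x-c)$ is an $\ell$-th power in $\tilde M$ for each $c\in\calC$. If $y$ were constant, $x-c$ could have a simple zero only for $c=y$, contrary to the count. So we can write $y=y_1^{\rho^s}$ and $y_1=y_0^{p^j}$, with $y_0\in\tilde M$ separating and $p^j\le\rho/p$.

At a simple zero of $x-c$, the order of $y-c$ is prime to $\ell$. This prime is not a pole of $y$, because for $c'\ne c$ in $\calC$ the order of $y-c'$ there is divisible by $\ell$. So it is a zero of $y-c=(y_1-c)^{\rho^s}$, and hence of $x-y_1$. In the same way $x-y_1$ vanishes at the simple zeros of $y_0-c^{1/p^j}$. With $B=\max(h(x),h(y_0))$, the function $x-y_1$ therefore vanishes at more than $(|\calC|-8)B$ primes. Its height is at most $(1+\rho/p)B$. Hence $x=y_1$.
\end{proof}

\begin{proposition}\label{prop:frob}
There is an existential formula $\Fr(u,u';x,x')$ which holds, in every function field, whenever $(u',x')=(u^q,x^q)$ with $q$ a power of $\rho$. If $u$ is admissible, it holds only in this case.
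\end{proposition}

\begin{proof}
Put $P_1=0$, $P_2=X$, $P_3=X^2+X^3$, and take
\[
\Orb(u,u')\wedge\bigwedge_{i=1}^3\Orb\bigl(x+P_i(u),\,x'+P_i(u')\bigr).
\]
The first assertion is clear. Suppose that the formula holds and $u$ is admissible. Then $u'=u^q$ by Lemma \ref{le:orbit}. Put $a_i=x+P_i(u)$. For $i\ne j$ the derivative of $P_i-P_j$ is non-zero modulo $p$, and every pole of $du$ is a pole of $u$. Hence $\delta(a_i-a_j)\ge\delta(u)>4g$. It follows that two of the three elements, say $a_i$ and $a_j$, have $\delta>2g$. Lemma \ref{le:orbit} applies to both and gives powers $q_i,q_j$ of $\rho$ with
\[
x'+P_i(u)^q=a_i^{q_i},\qquad a_i^{q_i}-a_j^{q_j}=(a_i-a_j)^q .
\]
Since $a_i$, $a_j$ and $a_i-a_j$ are separating, the smallest of $q_i,q_j,q$ occurs at least twice. The last equation then forces all three to be equal. Thus $x'=x^q$.
\end{proof}

\begin{lemma}\label{le:power}
Let $q$ and $r>1$ be powers of $\rho$. If $q$ is a power of $r$, then $u^q-u=v^r-v$ for some $v\in M$. The converse is true if $u$ is admissible.
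\end{lemma}

\begin{proof}
The first assertion is a telescoping sum. For the converse, the same sum lets us divide $q$ by a power of $r$, so it suffices to exclude $1<q<r$. In that case $du=dv$ and $qh(u)=rh(v)$. Thus $\delta(u)\le2h(v)\le2h(u)/\rho<h(u)/2$, and $u$ is not admissible.
\end{proof}

\section{Using $p$-th Power Equations to Shorten Systems}

\begin{notationassumptions}
The constructions below are symbolic, so that they do not depend on $p$.
\begin{itemize}
\item Let $\Lambda=\Z[U_0^{\pm1},U_1^{\pm1},\ldots]$. Let $\Lambda_e$ be the additive subgroup spanned by the monomials with all exponents in $[-e,e]$.
\item A \emph{frame} is a triple $(M,u,r)$, where $M$ is a function field, $0\ne u\in M$, and $r>1$ is a power of $\rho$. In a frame we give $U_j$ the value $u^{r^j}$.
\item For $f\in\Lambda$, the symbol $f^{r^a}$ means $f$ with each $U_j$ replaced by $U_{j+a}$. In every frame its value is the $r^a$-th power of the value of $f$.
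\item A frame is \emph{good} if $u$ is admissible and $r\ge r_0$. Here $r_0$ is an absolute constant, large enough for the proofs of Lemma \ref{le:cubic} and Proposition \ref{prop:short}.
\item A \emph{system} is a finite set of equations of degree at most two over $\Lambda$, in some free variables and some unknowns. It expresses the condition that the unknowns can be solved for. Its \emph{size} is the number of unknowns plus the number of equations.
\item A system \emph{replaces} a condition if it follows from that condition in every frame and is equivalent to it in every good frame.
\end{itemize}
\end{notationassumptions}

For example, $\Fr(U_0,U_a;x,x')$ gives a system replacing $x'=x^{r^a}$. Its size does not depend on $a$. After introducing unknowns equal to $U_0$ and $U_a$, we may take its coefficients in $\Lambda_1$.

\subsection{Extracting a constant term}
Fix $n\ge1$. In a frame, let $I_n$ be the additive group of all elements
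\[
\sum_{d=-n}^nu^dv_d^r-v_0,\qquad v_{-n},\ldots,v_n\in M.
\]
For $L\ge1$ put $Q=r^{L+1}$, and let $\CT_{n,L}(W,y)$ be the condition
\[
u^{(n+1)r^L+iQ}\,W-u^{n+1}(u^iy)^r\in I_n\quad\text{for }i=0,1.
\]
For a string $\mathbf e=(e_0,\ldots,e_{L-1})$ of integers in $[-n,n]$, write $[\mathbf e]=\sum_je_jr^j$.

\begin{lemma}\label{le:ct}
Let $W=\sum_{\mathbf e}y_{\mathbf e}^Qu^{[\mathbf e]}$, where $y_{\mathbf e}\in M$ and the sum is over all such strings. Then $\CT_{n,L}(W,y_{\mathbf 0})$ holds in every frame. If $u$ is admissible and $r$ exceeds a bound depending only on $n$, then $\CT_{n,L}(W,y)$ implies $y=y_{\mathbf 0}$.
\end{lemma}

\begin{proof}
Modulo $I_n$ we have $v^r\equiv v$, and $u^dv^r\equiv0$ for $0<|d|\le n$. If $\mathbf e'$ is $\mathbf e$ with its first digit removed, then
\[
z^{r^{L+1}}u^{[\mathbf e]+(n+1)r^L}=u^{e_0}\Bigl(z^{r^L}u^{[\mathbf e']+(n+1)r^{L-1}}\Bigr)^r .
\]
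By induction on $L$, the left side is congruent to $0$ if $\mathbf e\ne\mathbf0$, and to $u^{n+1}z^r$ if $\mathbf e=\mathbf0$. Apply this with $z=u^iy_{\mathbf e}$. We find that $\CT_{n,L}(W,y)$ says exactly that $u^{n+1}v^r\in I_n$ for both $v=y_{\mathbf0}-y$ and $v=u(y_{\mathbf0}-y)$. This proves the first assertion.

Now let $u$ be admissible and $u^{n+1}v^r\in I_n$. For suitable $v_d$,
\[
u^nv_0=\sum_{d=-n}^nu^{d+n}v_d^r+u^{2n+1}(-v)^r .
\]
Lemma \ref{le:digits} gives $r\max(h(v_0),h(v))\le C_{2n+1}\bigl(h(v_0)+(n+1)h(u)\bigr)$. For $r$ large in terms of $n$, this implies $h(v)<h(u)/2$. If $y\ne y_{\mathbf0}$, then $u$ is a quotient of two elements of height less than $h(u)/2$, which is impossible.
\end{proof}

We call $y_{\mathbf0}$ the \emph{constant term} of $W$.

\subsection{Testing a long equation with a short system}
A \emph{twisted cubic} over $\Lambda_e$ in $X_1,\ldots,X_m$ is a finite sum of terms, each of which is an element of $\Lambda_e$ times at most three factors of the form $X_i^{r^a}$ with $a\ge0$.

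\begin{lemma}\label{le:cubic}
There is an absolute integer constant $\kappa\ge1$ with the following property. Given $e\ge1$ and a twisted cubic $P$ over $\Lambda_e$ in $m$ variables, one can compute a system with coefficients in $\Lambda_e$ which replaces $P=0$ and has size at most $\kappa(m+1)-m$.
\end{lemma}

\begin{proof}
Put $X_0=1$. Let $s\ge1$ exceed every $a$ for which some $X_i^{r^a}$ occurs in $P$. Put $l=(m+1)s$, and put $\xi_{is+a}=X_i^{r^a}$ for $0\le i\le m$ and $0\le a<s$. Then
\[
P=\sum_{0\le\alpha,\beta,\gamma<l}c_{\alpha\beta\gamma}\,\xi_\alpha\xi_\beta\xi_\gamma,\qquad c_{\alpha\beta\gamma}\in\Lambda_e .
\]
Let $L=3l$ and $Q=r^{L+1}$, and set
\[
c=\sum_{\alpha,\beta,\gamma}c_{\alpha\beta\gamma}^Q\,U_\alpha^{-1}U_{l+\beta}^{-1}U_{2l+\gamma}^{-1}.
\]
This lies in $\Lambda_e$, since $c_{\alpha\beta\gamma}^Q$ involves only variables $U_j$ with $j>L$. Consider the following conditions in the unknowns $z_j,A_j$, for $j=0,1,2$:
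\begin{equation}\label{eq:cubic}
z_j=\sum_{i=0}^mX_i^QU_{jl+is},\qquad A_j^r-A_j=z_j^{r^s}-z_j,\qquad\CT_{1,L}(cA_0A_1A_2,\,0).
\end{equation}
The solutions of the middle equation are
\[
A_j=\epsilon_j+\sum_{a<s}z_j^{r^a}=\epsilon_j^Q+\sum_{\alpha<l}\xi_\alpha^QU_{jl+\alpha},\qquad\epsilon_j\in\F_r\cap M .
\]
For any choice of the $\epsilon_j$, the product $cA_0A_1A_2$ has the form required in Lemma \ref{le:ct} with $n=1$, and its constant term is $P$. So \eqref{eq:cubic} is solvable if $P=0$, and in a good frame only then.

We now express all $r$-th, $r^s$-th and $Q$-th powers by means of $\Fr$. Apart from the $m$ powers $X_i^Q$ and the three linear equations for the $z_j$, conditions \eqref{eq:cubic} involve a bounded number of operations. We obtain a system of size $O(m+1)$ whose coefficients are, up to sign, integers, variables $U_j$, and $c$.
\end{proof}

\subsection{Reducing to a system of bounded size}
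Put $b=12\kappa$ and $N_k=6\kappa(k+3+3b^2)$.

\begin{proposition}\label{prop:short}
Given a system with $k$ free variables and coefficients in $\Lambda_{b^2}$, one can compute a system which replaces it, has coefficients in $\Lambda_{b^2}$, and has size at most $N_k$.
\end{proposition}

\begin{proof}
It suffices to replace a system of size $N$ by one of size at most $(N+N_k)/2$, and to iterate.

\emph{Packing the unknowns.}
After adding unused unknowns, arrange the unknowns in $\lceil N/b\rceil$ blocks $(y_{j,0},\ldots,y_{j,b-1})$. For each block introduce two unknowns $Y_j,Z_j$, with intended values
\begin{equation}\label{eq:pack}
Y_j=\sum_{i<b}u^iy_{j,i}^r,\qquad Z_j=\sum_{i<b}u^{bi}y_{j,i}^r .
\end{equation}
Add a special block $(1,0,\ldots,0)$, and a special block $(x,0,\ldots,0)$ for each free variable $x$. For these blocks $Y_j=Z_j$ is only an abbreviation for $1$ or $x^r$.

Each equation $F=0$ of the system can be written with $F=\sum f_{jij'i'}\,y_{j,i}y_{j',i'}$. Put
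\[
F^\sharp=\sum f_{jij'i'}^r\,U_0^{-i-bi'}\,Y_jZ_{j'} .
\]
Its coefficients lie in $\Lambda_{b^2}$. The integers $i+bi'$ with $0\le i,i'<b$ are distinct, so \eqref{eq:pack} implies
\begin{equation}\label{eq:sharp}
F^\sharp\in F(y)^r+\sum_{0<|i|<b^2}M^{(r)}u^i .
\end{equation}

Let $s_1,\ldots,s_d$ list the vectors $(u^i,u^{bi},0)$ for $0\le i<b$ and $(0,0,u^i)$ for $0<|i|<b^2$. Thus $d\le3b^2$. Let $V\subset M^3$ be their span over $M^{(r)}$. Let $w_1,w_2,\ldots$ list the vectors $(Y_j,Z_j,0)$ for the ordinary blocks and $(0,0,F^\sharp)$ for the equations.

In every frame, a solution of the system gives values of $Y_j,Z_j$ for which all $w_\nu$ lie in $V$. In a good frame the converse holds. Indeed, the vectors of the first kind yield elements $y_{j,i}\in M$ satisfying \eqref{eq:pack}. The powers $u^i$ with $|i|<b^2$ are linearly independent over $M^{(r)}$ once $r\ge2b^2$, so \eqref{eq:sharp} then gives $F(y)=0$ for each $F$. In a good frame the vectors $s_1,\ldots,s_d$ are also linearly independent.

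\emph{An element of large height.}
Let $X_1,\ldots,X_m$ list the free variables and the unknowns $Y_j,Z_j$. Define
\[
\gamma_0=0,\qquad\gamma_i=\gamma_{i-1}^r+uX_i^r,\qquad\gamma=\gamma_m^r+u .
\]
Thus $\gamma$ is the sum of $U_0$ and terms of the form $U_aX_i^{r^{a+1}}$. In a good frame, give the $X_i$ arbitrary values. Since $d\gamma=du$, we have $h(u)\le2\delta(\gamma)\le4h(\gamma)$. Lemma \ref{le:digits}, with $r\ge C_1$, bounds both $h(\gamma_{i-1})$ and $h(X_i)$ by $h(\gamma_i)+h(u)$. It also bounds $h(\gamma_m)$ by $h(\gamma)+h(u)$. Hence
\begin{equation}\label{eq:gamma}
h(u),\,h(X_1),\ldots,h(X_m)\le(4m+5)h(\gamma).
\end{equation}

\emph{Merging the conditions.}
For an integer $E$ to be chosen, consider the vector equation
\begin{equation}\label{eq:merge}
\sum_{\nu\ge1}\gamma^{r^{E+\nu}}w_\nu=\sum_{l=1}^dv_l^rs_l
\end{equation}
in new unknowns $v_l$. In every frame it is solvable if all $w_\nu$ lie in $V$.

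Suppose that it holds in a good frame while some $w_{\nu_0}$ is not in $V$. Compose the maps of Lemma \ref{le:functional} with the three projections $M^3\to M$. The resulting functionals have common kernel $0$. So we can choose $\lambda_0,\ldots,\lambda_d$ among them such that
\[
\Delta(w)=\det\bigl(\lambda_i(w),\lambda_i(s_1),\ldots,\lambda_i(s_d)\bigr)_{0\le i\le d}
\]
is non-zero at $w_{\nu_0}$. The map $\Delta$ is $M^{(r)}$-linear and vanishes on $V$. Apply it to \eqref{eq:merge}. We see that $\gamma^{r^E}$ is a root of the non-zero polynomial $\sum_\nu\Delta(w_\nu)X^{r^\nu}$, and Lemma \ref{le:root} gives
\begin{equation}\label{eq:liouville}
r^Eh(\gamma)\le\sum_\nu h(\Delta(w_\nu)).
\end{equation}

Write $h(w)$ for the sum of the heights of the entries of $w$. By \eqref{eq:functional} and $c_M<h(u)$,
\[
h(\Delta(w_\nu))\le(d+1)\,r\Bigl(h(w_\nu)+\sum_lh(s_l)+(d+1)h(u)\Bigr).
\]
The entries of $w_\nu$ and $s_l$ are explicit polynomials over $\Z$ in the $u^{\pm r^a}$ and $X_i^{r^a}$. By \eqref{eq:gamma}, the right side of \eqref{eq:liouville} is therefore at most $R(r)h(\gamma)$, where $R$ is a polynomial computable from the system alone. Choose $E$ so that $r^E>R(r)$ for all $r\ge2$. As $h(\gamma)>0$, inequality \eqref{eq:liouville} is then false. So in a good frame \eqref{eq:merge} forces all $w_\nu$ into $V$.

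\emph{Counting.}
Take $E$ also larger than the index of each $U_j$ occurring in the $w_\nu$. Then \eqref{eq:merge} consists of three twisted cubic equations over $\Lambda_{b^2}$ in $k+2\lceil N/b\rceil+d$ variables. Replace them using Lemma \ref{le:cubic}. Counting $Y_j,Z_j,v_l$ among the unknowns, we obtain a system of size at most
\[
3\kappa\bigl(k+2N/b+3+3b^2\bigr)=(N+N_k)/2.\qedhere
\]
\end{proof}

\section{Defining Computable Unions}

\subsection{Listing Laurent polynomials by a machine}
A \emph{circular machine} is a non-deterministic Turing machine whose tape is a cycle of $a$ cells and whose head advances by one cell at every step. Its states and symbols are numbered by integers in $[0,n]$, and the symbol $0$ is the blank. It is given by a non-empty set of transitions $(\sigma,\sigma',\alpha,\alpha')$, meaning that in state $\sigma$, reading $\alpha$, it may write $\alpha'$ and enter state $\sigma'$. The transitions do not depend on $a$. By marking cells and going round repeatedly, such a machine can simulate any ordinary Turing machine for as long as the tape is large enough.

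We give each transition a weight of the form $\pm U_0^d$. The weight of a run is the product of the weights of its steps, with $U_0$ replaced by $U_j$ at step $j=0,1,\ldots$. A run is \emph{successful} if it goes from state $0$ with a blank tape to state $1$ with a blank tape. For $a,s\ge1$, let $T_{a,s}\in\Lambda$ be the sum of the weights of the successful runs of length $s$ on $a$ cells.

\begin{lemma}\label{le:machine}
Let $f_1,f_2,\ldots$ be a computable sequence in $\Lambda_e$, for a fixed $e$. There is a weighted circular machine for which every $T_{a,s}$ is either $0$ or some $f_i$, and every $f_i$ equals some $T_{a,s}$.
\end{lemma}

\begin{proof}
Use the finite alphabet $\{\pm U_0^d:|d|\le e\}$. To a word $(\epsilon_0U_0^{d_0},\epsilon_1U_0^{d_1},\ldots)$ attach the signed monomial $\prod_j\epsilon_jU_j^{d_j}$. Each signed monomial in $\Lambda_e$ comes from infinitely many words, since we can append the letter $1$. So we can compute finite sets of words $\mathcal W_i$ whose monomials add up to $f_i$.

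On its first revolution the machine marks the first cell and fills the tape with a guessed word followed by non-blank padding. Each word of length at most $a$ is guessed in exactly one way. A step writing a letter of the guess has that letter as its weight. All other steps have weight $1$.

The machine then works deterministically, in stages, on a second track and without writing blanks. In stage $i$ it writes out the words of $\mathcal W_i$ one by one and compares each with the guess. A comparison always takes one full revolution, and its outcome is recorded only in the finite control. Thus the timing of the stages is independent of the guess. If the tape is too short, the machine gets stuck, again independently of the guess.

At the end of stage $i$, if the guess lies in $\mathcal W_i$, the machine has the additional option of entering state $1$. In state $1$ it erases non-blank cells, and it has no move on a blank.

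Fix $a$. A successful run is determined by a stage $i$ which can be completed on $a$ cells, together with a word of $\mathcal W_i$. Every such pair occurs. The length of the run depends only on $i$ and increases strictly with $i$. So $T_{a,s}$ is $0$ or some $f_i$. Each stage can be completed if $a$ is large enough.
\end{proof}

\subsection{The general definition}

\begin{theorem}\label{thm:union}
Let $\psi_1(\bar x),\psi_2(\bar x),\ldots$ be a computable sequence of existential formulas in $\bar x=(x_1,\ldots,x_k)$. There is an existential formula $\varphi(\bar x,u)$ such that the following statements hold in every function field $M$, for every $\bar x\in M^k$.
\begin{enumerate}
\item If some $\psi_j(\bar x)$ holds, then $\varphi(\bar x,u)$ holds for all $u\in M$.
\item If $\varphi(\bar x,u)$ holds for one admissible $u$, then some $\psi_j(\bar x)$ holds.
\end{enumerate}
\end{theorem}

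\begin{proof}
Let $\Gamma(\bar x;c_1,\ldots,c_m)$ express the solvability of the general system of $N_k$ equations of degree at most two in $\bar x$ and $N_k$ unknowns, the $c_i$ being its coefficients. By Proposition \ref{prop:short} we can compute $c_{j,i}\in\Lambda_{b^2}$ such that $\Gamma(\bar x;c_{j,1},\ldots,c_{j,m})$ replaces $\psi_j$. Apply Lemma \ref{le:machine} to
\[
f_j=1+\sum_{i=1}^mU_0^ic_{j,i}^r\in\Lambda_{\max(m,b^2)},
\]
and let $n\ge1$ bound the states and symbols of the resulting machine.

\emph{The sum over runs is a constant term.}
Given a frame and $a,s\ge1$, put $L=2s+a+1$ and $Q=r^{L+1}$. Let
\[
K=\sum_{(\sigma,\sigma',\alpha,\alpha')}\omega^Q\,u^{\sigma-r\sigma'+r^{s+1}(\alpha-r^a\alpha')},\qquad G_0=\prod_{j=0}^{s-1}K^{r^j},
\]
where the sum is over the transitions and $\omega$ is the weight of the transition. Expanding $u^{r^s}G_0$ gives one term for each sequence of transitions $(\sigma_j,\sigma_j',\alpha_j,\alpha_j')_{0\le j<s}$. This term is the $Q$-th power of the weight of the sequence times $u^{[\mathbf e]}$, where
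\[
e_j=\sigma_j-\sigma'_{j-1}\quad(0\le j\le s),\qquad e_{s+1+j}=\alpha_j-\alpha'_{j-a}\quad(0\le j<s+a).
\]
Here $\sigma_s=1$, and all other quantities with index outside $[0,s-1]$ are $0$. These $L$ digits lie in $[-n,n]$. They all vanish exactly when the sequence is a successful run on $a$ cells. So $u^{r^s}G_0$ has constant term $T_{a,s}$.

\emph{The formula.}
Fix an integer $j_0\ge1$ such that $2^{j_0}$ exceeds $r_0$, $m$, $2n$, and the bound of Lemma \ref{le:ct} for this $n$. The formula $\varphi(\bar x,u)$ says that either $u=0$, or there exist a power $q>1$ of $\rho$, integers $a,s\ge1$, and elements $G,c_1,\ldots,c_m$ such that, with $r=q^{j_0}$,
\begin{equation}\label{eq:final}
G^rK=GK^{r^s},\qquad\CT_{n,L}\Bigl(u^{r^s}G,\ 1+\sum_{i=1}^mu^ic_i^r\Bigr),\qquad\Gamma(\bar x;c_1,\ldots,c_m).
\end{equation}

We turn this into an existential formula as follows. A power $q'$ of $\rho$ is represented by an unknown $u'$ with intended value $u^{q'}$, subject to $\Fr(u,u';u,u')$. The formula $\Fr$ then expresses the map $z\mapsto z^{q'}$, and hence also products of exponents. We express $q'>1$ by $\exists z\,(z^{q'}\ne z)$. We express that $q'$ is a power of $r$ by the equation of Lemma \ref{le:power}. In this way we quantify over $q$, $r^a$ and $r^s$, and we obtain $r$, $r^L$ and $Q$ as products. Conditions \eqref{eq:final} involve a fixed number of these operations and of field operations. By Proposition \ref{prop:frob} and Lemma \ref{le:power}, the intended values satisfy the translation for every $u\ne0$, and the translation is exact when $u$ is admissible.

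\emph{Proof of (1).}
Suppose that $\psi_j(\bar x)$ holds and $u\ne0$. Take $q=\rho$, choose $a,s$ with $T_{a,s}=f_j$, and take $G=G_0$ and $c_i=c_{j,i}$. The first condition in \eqref{eq:final} is an identity. The second holds by Lemma \ref{le:ct}. The third holds because it replaces $\psi_j$.

\emph{Proof of (2).}
Suppose that \eqref{eq:final} holds with $u$ admissible. Then $(M,u,r)$ is a good frame. Since $r>2n$, the exponents $\sigma-r\sigma'+r^{s+1}(\alpha-r^a\alpha')$ of distinct transitions are distinct modulo $Q$. As $u$ is separating, this gives $K\ne0$. The first condition in \eqref{eq:final} now shows that $G=\zeta G_0$ with $\zeta^r=\zeta$. By Lemma \ref{le:ct},
\[
1+\sum_{i=1}^mu^ic_i^r=\zeta\,T_{a,s}.
\]
The elements $1,u,\ldots,u^m$ are linearly independent over $M^{(r)}$. So the left side is non-zero, and $T_{a,s}=f_j$ for some $j$. Comparing coefficients gives $\zeta=1$ and $c_i=c_{j,i}$ in $M$. The last condition in \eqref{eq:final} therefore implies $\psi_j(\bar x)$.
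\end{proof}

\section{Defining Polynomial Rings}

\subsection{Coefficients algebraic over a finite field}

\begin{theorem}\label{thm:Gp}
There is an existential formula $\varphi(x,t,u)$ such that, for every function field $M$, all $x,t\in M$ and every admissible $u_0\in M$,
\[
x\in\G_p[t]\iff\forall u\,\varphi(x,t,u)\iff\varphi(x,t,u_0).
\]
The same holds, with another formula, for $\F_p[t]$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:union} to the formulas
\[
\exists c_0\ldots\exists c_j\ \Bigl(x=\sum_{i=0}^jc_it^i\ \wedge\ \bigwedge_{i=0}^jc_i^{j!+1}=c_i\Bigr),\qquad j\ge1 .
\]
For $\F_p[t]$ use the formulas $x=f(t)$ with $f\in\Z[X]$.
\end{proof}

A finitely generated transcendental extension of a field is a function field in one variable over a suitable subfield. So the same formulas work for function fields in any number of variables.

\subsection{Perfect constant fields}
Here the universal variable serves a second purpose: it forces the coefficients to be $q$-th powers for arbitrarily large $q$.

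\begin{lemma}\label{le:independent}
Let $H$ be perfect, let $q$ be a power of $p$, and let $D$ be an effective divisor of degree less than $q$. If $f_1,\ldots,f_n\in M$ have pole divisors at most $D$ and are linearly independent over $H$, then they are linearly independent over $M^{(q)}$.
\end{lemma}

\begin{proof}
The extension $M/H$ is regular, so the $f_i$ are independent over $\tilde H$. Suppose that $\sum c_i^qf_i=0$ is a non-trivial relation. Take a prime $\pp$ outside $D$, and scale the $c_i$ in $\tilde M$ so that $\min_i\ord_\pp c_i=0$. Let $\bar c_i\in\tilde H$ be their residues. Then $\sum\bar c_i^{\,q}f_i$ is non-zero, has height less than $q$, and vanishes to order at least $q$ at $\pp$. This is impossible.
\end{proof}

\begin{theorem}\label{thm:perfect}
There are existential formulas $\varphi_1,\varphi_2$ with the following property. If $M$ is a function field with perfect constant field $H$ and $t\in M\setminus H$, then $\forall u\,\varphi_1(x,t,u)$ defines $H[t]$, and $\forall u\,\varphi_2(x,t,u)$ defines the integral closure of $H[t]$ in $M$.
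\end{theorem}

\begin{proof}
For a prime $p$ and integers $i\ge0$ and $j\ge1$, put $q=p^{(j+1)^2}$. Let $\psi_{p,i,j}(x,t,w)$ be the existential formula saying that the characteristic is $p$ and that, for some $\tau$:
\begin{enumerate}
\item[(a)] $t=\tau^{p^i}$ and $w\in\sum_{0\le a<p}M^{(p)}\tau^a$;
\item[(b)] the elements $\tau^aw^{a'}$ with $0\le a,a'\le j$ are linearly dependent over $M^{(q)}$;
\item[(c)] $x$ lies in the $M^{(q)}$-span of $1,t,\ldots,t^j$.
\end{enumerate}
For the integral closure, let (c) say instead that $x^j$ lies in the $M^{(q)}$-span of the elements $t^ax^{a'}$ with $0\le a\le j$ and $0\le a'<j$. In either case let $\varphi(x,t,w,u)$ be the formula which Theorem \ref{thm:union} attaches to this family. We claim that $\forall u\,\varphi(x,t,u,u)$ defines the required ring.

There is a unique way to write $t=\tau^{p^i}$ with $\tau\in M\setminus M^{(p)}$. Since $H$ is perfect, this $\tau$ is separating and $M=M^{(p)}(\tau)$. Suppose that $x$ lies in the ring, and let $w\in M$. Then (a) holds. Since $w$ is algebraic over $H(\tau)$ and $H\subseteq M^{(q)}$, conditions (b) and (c) hold for all large $j$. Hence $\varphi(x,t,w,w)$ holds.

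Conversely, assume $\forall u\,\varphi(x,t,u,u)$. Choose $J$ such that $p^{(j+1)^2}>j(h(x)+h(t))$ for all $j>J$. Take $u=\tau^N$, where
\[
N\equiv\sum_{l=0}^Jp^{l^2}\pmod{p^{(J+1)^2}}
\]
and $N$ is large enough for $u$ to be admissible. Then some $\psi_{p,i,j}(x,t,u)$ holds. Since $u\notin M^{(p)}$, condition (a) shows that its witness is not a $p$-th power, so the witness is our $\tau$.

Suppose that $j\le J$. Modulo $q$, the integer $N$ is congruent to $N'=\sum_{l=0}^jp^{l^2}$, and $j<N'\le2p^{j^2}$. The integers $a+a'N'$ with $0\le a,a'\le j$ are distinct and at most $3jp^{j^2}<q$. So the elements in (b) are linearly independent over $M^{(q)}$, a contradiction.

Thus $j>J$. All functions in (c) have pole divisors at most $j((x)_\infty+(t)_\infty)$, a divisor of degree less than $q$. By Lemma \ref{le:independent}, condition (c) remains true with $H$ in place of $M^{(q)}$. Hence $x$ lies in the ring.
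\end{proof}

\subsection{Arbitrary constant fields}
If we give up uniformity, the only obstruction to defining $H[t]$ is the constant field itself.

\begin{corollary}\label{cor:H}
Let $M$ be any function field and let $t\in M\setminus H$. Then $H[t]$ is Diophantine (respectively, definable) in $M$ if and only if $H$ is. In particular, $H[t]$ is Diophantine if $H$ is large, for instance algebraically closed, or if $H$ has finite transcendence degree over $\F_p$.
\end{corollary}

\begin{proof}
The non-zero elements of $H$ are the units of $H[t]$, which gives one implication.

For the other, put $\pi(x,y)=x^q-x+y^\ell$, where $q$ is a power of $p$ with $(q-1)(\ell-1)/2>g$. Each fiber of $\pi$ over $\tilde H$ is an irreducible curve of genus $(q-1)(\ell-1)/2$, so it has no non-constant point over $\tilde M$. Hence, for $x,y\in M$, we have $\pi(x,y)\in H$ if and only if $x,y\in H$. Nesting $\pi$ gives a computable sequence of polynomials $\pi_j(c_0,\ldots,c_j)$ whose value lies in $H$ exactly when all $c_i$ do. By Theorem \ref{thm:union}, the set
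\[
D=\Bigl\{\Bigl(\sum_{i=0}^jc_it^i,\ \pi_j(c_0,\ldots,c_j)\Bigr)\ \Big|\ j\ge1,\ c_i\in M\Bigr\}
\]
is Diophantine. Now $x\in H[t]$ if and only if $(x,c)\in D$ for some $c\in H$.

A large field (one over which every curve with a smooth rational point has infinitely many) is Diophantine in every function field in one variable having it as constant field, by Koenigsmann \cite{Koe02}. If $H$ has a finite transcendence basis $\bar z$, then $H$ is the union of the sets $\{x\mid F(x,\bar z)=0\}$ over all non-zero polynomials $F$ over $\F_p$, and Theorem \ref{thm:union} applies.
\end{proof}

\section{Why the Quantifiers and the Hypothesis Are Needed}

\begin{proposition}\label{prop:sharp}
Fix $p$, and let $z_1,z_2,\ldots$ be independent variables.
\begin{enumerate}
\item There is no existential formula $\psi(x,t)$ which, in every finite extension of $\F_p(t)$, defines a set containing $\F_p[t]$ and consisting of elements integral over $\F_p[t]$.
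\item If $H=\F_p(z_1,z_2,\ldots)$, then the complement of $\G_p[t]=\F_p[t]$ in $H(t)$ is not Diophantine, and $H[t]$ is not definable in $H(t)$.
\item If $H$ is the perfect closure of $\F_p(z_1,z_2,\ldots)$, then neither $H[t]$ nor its complement is Diophantine in $H(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In the algebraic closure of $\F_p(t)$ such a formula would define an infinite set, hence a cofinite one. So it would hold for some $x=t^{-n}$ with $n>0$. The witnesses lie in a finite extension of $\F_p(t)$, a contradiction.

For (2) and (3), a proposed definition has finitely many parameters. Choose a variable $z=z_n$ which occurs in none of them. Let $H_0$ be formed like $H$, but without $z$.

(2) If the definition is existential and $z$ satisfies it, its witnesses are rational functions of $z$ over $H_0(t)$. Specializing $z$ shows that all but finitely many elements of $\F_p[t]$ satisfy it too. This proves the first claim. For the second, the $H_0(t)$-automorphism $z\mapsto z/t$ fixes the parameters and does not preserve $H[t]$.

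(3) Any finite set of witnesses lies in $H_0(t,z^{1/q})$ for some power $q$ of $p$. The $H_0(t)$-embedding of this field into $H(t)$ given by $z^{1/q}\mapsto z/t$ sends the polynomial $z$ to the non-polynomial $(z/t)^q$. The embedding given by $z^{1/q}\mapsto zt$ sends the non-polynomial $z/t$ to the polynomial $z^qt^{q-1}$. Embeddings preserve existential formulas, so neither set is Diophantine.
\end{proof}

\end{document}
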